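\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\CC}{\mathcal{C}_h}
\newcommand{\KK}{\mathcal{K}_h}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\osc}{osc}

\begin{document}
\title[A DG method of arbitrary order for PNP systems]{A positive and free energy satisfying discontinuous Galerkin method of arbitrary order in space and time for Poisson--Nernst--Planck systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a discontinuous Galerkin (DG) method for Poisson--Nernst--Planck systems with polynomials of any degree $k$ and any temporal order $r$. In every dimension, on every simplicial mesh and for every time step $\tau$, the scheme has exactly one solution. This solution is pointwise positive, conserves mass, dissipates the original free energy and converges geometrically to the discrete steady state. In one dimension the rate is independent of the mesh. For smooth positive solutions in up to three dimensions we prove the optimal error bound $O(h^{k+1}+\tau^r)$, uniformly in time and with no relation between $h$ and $\tau$.
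\end{abstract}
\maketitle

\section{Introduction}
The subject of this paper is the numerical approximation of the Poisson--Nernst--Planck (PNP) system
\begin{subequations}\label{PNP}
\begin{align}
\partial_t c_i&=\nabla\cdot(\nabla c_i+q_ic_i\nabla\psi), && x\in\Omega,\ t>0,\\
-\Delta\psi&=\sum_{i=1}^m q_ic_i+\rho_0, && x\in\Omega,\ t>0,\\
c_i(0,x)&=c_i^{\rm in}(x), && x\in\Omega,\\
\partial_\nn\psi&=\sigma,\qquad \partial_\nn c_i+q_ic_i\partial_\nn\psi=0, && x\in\partial\Omega,\ t>0.
\end{align}
\end{subequations}
The unknowns are the concentrations $c_1,\dots,c_m$ of ions with charges $q_1,\dots,q_m$, and the electrostatic potential $\psi$, normalized to have mean zero. The domain $\Omega\subset\mathbb R^d$ is a bounded connected Lipschitz polyhedron. The data $\rho_0\in L^2(\Omega)$ and $\sigma\in L^2(\partial\Omega)$ do not depend on time. Each $c_i^{\rm in}$ is nonnegative with finite positive mass, and the total charge vanishes:
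\begin{equation}\label{compat}
\int_\Omega\Big(\sum_{i=1}^m q_ic_i^{\rm in}+\rho_0\Big)dx+\int_{\partial\Omega}\sigma\,ds=0 .
\end{equation}

In terms of the chemical potentials $p_i=\log c_i+q_i\psi$, equation (\ref{PNP}a) reads $\partial_tc_i=\nabla\cdot(c_i\nabla p_i)$. For $t>0$, smooth solutions satisfy
\begin{subequations}\label{str}
\begin{align}
&c_i(t,x)>0,\\
&\int_\Omega c_i(t,x)\,dx=\int_\Omega c_i^{\rm in}(x)\,dx,\\
&\frac{d}{dt}\int_\Omega\Big(\sum_{i=1}^m c_i\log c_i+\frac12|\nabla\psi|^2\Big)dx=-\sum_{i=1}^m\int_\Omega c_i|\nabla p_i|^2dx .
\end{align}
\end{subequations}
The integral on the left of (\ref{str}c) is the free energy. Our aim is a scheme of arbitrary order that inherits all of \eqref{str}, with no assumption on the numerical solution and no restriction on the time step.

\subsection{Existing and proposed methods}
Liu and Wang \cite{LW17} introduced a direct DG method of arbitrary degree for \eqref{PNP} in one dimension. Their main result \cite[Theorem 3.3]{LW17} states that its forward Euler version conserves mass and satisfies a discrete form of (\ref{str}c). The energy law requires three hypotheses: the numerical solution is positive, the penalty parameter exceeds a bound that depends on this solution, and the time step is at most a constant times $h^2\min c_h/\max c_h$. Positivity of cell averages was later proved for a third order variant \cite{LWYY22}. For nonlocal Fokker--Planck equations it was obtained at any order by a flux correction \cite{CLY24}, under a step restriction that depends on the solution.

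Implicit schemes can avoid such restrictions. With an explicit mobility and an implicit chemical potential, a step is a convex minimization problem. This yields unique solvability, positivity and energy decay at first order in time \cite{SX21,LWWYZ21} and at second order \cite{LWWYZ22}. The last two papers also prove error estimates for finite differences on finite time intervals. Cao, Qin and Xu \cite{CQX25} combine first and second order time stepping of this kind with DG and finite element spaces of degree $k$.

For arbitrary order in time, the closest result is due to Fu and Xu \cite{FX22}. They apply DG time stepping to the log-density formulation of \cite{MXL16} and show that any solution of the resulting nonlinear system satisfies \eqref{str}. They do not study whether a solution exists, is unique or converges. The high order schemes in \cite{HS21}, and the multistep methods for gradient flows in \cite{QWWX26}, dissipate a modified energy. For related equations, structure preserving methods of high order in space and first order in time are analyzed in \cite{LM23,GJP24}. Exponential decay at a mesh independent rate is proved for a low order finite volume scheme in \cite{BC17}.

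We keep the polynomial concentrations and the free energy of \cite{LW17}, and we modify the flux, the limiter and the time stepping. For all $k\ge1$ and $r\ge1$ we prove the following.
\begin{itemize}
\item[1.] In any dimension, on any simplicial mesh and for any time step $\tau$, the scheme has a unique solution. It is pointwise positive, conserves mass and satisfies the discrete energy law. The penalty parameter depends only on $k$ and $d$ (Theorem \ref{thm:main}).
\item[2.] Every numerical solution converges geometrically to the unique discrete steady state. The rate does not depend on $\tau$, and for $d=1$ it does not depend on the mesh (Theorem \ref{thm:steady}).
\item[3.] For smooth positive solutions on convex domains with $d\le3$, the $L^2$ error is $O(h^{k+1}+\tau^r)$. The bound is uniform in time and needs no relation between $h$ and $\tau$ (Theorem \ref{thm:err}).
\end{itemize}
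The first result removes all three hypotheses of \cite[Theorem 3.3]{LW17} and the restriction to one dimension. This cannot be done for the unmodified scheme (Proposition \ref{prop:ce}). To our knowledge, no earlier scheme of order above two in time has been proved to be uniquely solvable, positive and dissipative for the original energy at every step size, together with an error estimate.

\subsection{Related techniques}
The convex minimization structure comes from \cite{SX21,LWWYZ21}. Bounds are imposed on finite element functions through variational inequalities in \cite{BGPV24,KS24}. A scalar factor is used to enforce an energy law in relaxation methods \cite{Ke19}. Multistep formulas of arbitrary order with large stability sectors go back at least to \cite{GS78}. The use of elliptic regularity to avoid a coupling of $h$ and $\tau$ is inspired by \cite{LS13}, and the weighted estimate in the appendix follows the idea of \cite{NS74}.

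The main new ingredient is the time stepping. We write a formula of order $r$ as the backward Euler method plus a small explicit correction, and we limit the correction by a factor that depends on the new chemical potential. The factor is the fixed point of a contraction. We show that it can be active only when the correction is already as small as the error.

\subsection{Contents}
Section 2 defines the scheme. Section 3 establishes its structural properties and long time behavior, and Section 4 contains the error analysis. Section 5 discusses implementation, and Section 6 lists what remains open. Two elliptic estimates are proved in the appendix.

\section{DG discretization}
\subsection{Discretization in space}
Let $\{K\}$ be a conforming mesh of closed simplices and set
\[
V_h=\{v\in L^2(\Omega):\ v|_K\in P^k(K)\ \text{for all }K\},\qquad k\ge1 .
\]
We write $\Pi$ for the $L^2$ projection onto $V_h$, and $\bar v_K$, $\bar v$ for the means of $v$ over $K$ and $\Omega$. On an interior face $e=K_1\cap K_2$, the normal $\nn$ points from $K_1$ to $K_2$, and
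\[
[v]=v|_{K_2}-v|_{K_1},\qquad \{v\}=\tfrac12(v|_{K_1}+v|_{K_2}),\qquad h_e=\min\{|K_1|,|K_2|\}/|e|,
\]
with $|e|=1$ if $d=1$. Sums over $e$ run over interior faces. For a weight $M$ define
\begin{equation}\label{AM}
A_M(u,v)=\sum_K\int_K M\nabla u\cdot\nabla v\,dx+\sum_e\int_e\Big(\frac{\beta_0}{h_e}\{M\}[u][v]+\{M\partial_\nn u\}[v]+\{M\partial_\nn v\}[u]\Big)ds .
\end{equation}
This is the form of \cite{LW17} with $\beta_1=0$ and with $\{M\}\{\partial_\nn u\}$ replaced by $\{M\partial_\nn u\}$. We fix once and for all
\[
\beta_0\ge 2(d+1)\Lambda,\qquad \Lambda=\frac{(\nu+1)(\nu+d)}{d},\qquad \nu=\lceil 3k/2\rceil-1 .
\]

\begin{lemma}\label{lem:coer}
For all $M,v\in V_h$ with $M\ge0$,
\[
A_M(v,v)\ge\frac12\sum_K\int_KM|\nabla v|^2dx+\frac12\sum_e\int_e\frac{\beta_0}{h_e}\{M\}[v]^2ds .
\]
\end{lemma}
\begin{proof}
By \cite{WH03}, $\int_eP^2\le\Lambda|e||K|^{-1}\int_KP^2$ for $P\in P^\nu(K)$ and any face $e$ of $K$. The same inequality holds with $P^2$ replaced by any $f\in P^{2\nu}(K)$ that is nonnegative on $K$. Indeed, let $t$ be the barycentric coordinate that vanishes on $e$, and let $\varphi(t)$ be the mean of $f$ over a level set of $t$. Then $\varphi$ is a polynomial of degree at most $2\nu$, nonnegative on $[0,1]$. By the theorem of Luk\'acs \cite[Theorem 1.21.1]{Sz}, $\varphi=P^2+t(1-t)Q^2$ with $\deg P\le\nu$. Hence $\int_ef=\int_eP(t)^2$ and $\int_KP(t)^2\le\int_Kf$, which proves the claim.

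Apply it to $f=M|\nabla v|^2$, which has degree at most $3k-2\le2\nu$. Young's inequality gives
\[
2\int_e\big|\{M\partial_\nn v\}[v]\big|\le\frac{\beta_0}{2h_e}\int_e\{M\}[v]^2+\frac{\Lambda}{\beta_0}\int_{K_1\cup K_2}M|\nabla v|^2 .
\]
Since each cell has $d+1$ faces, summation over $e$ finishes the proof.
\end{proof}

From now on $c,p,q,M,\dots$ denote $m$-tuples. The $L^2$ product $(\cdot,\cdot)$, its norm $\|\cdot\|$ and the form $A_M$ are summed over the species, while functions such as $\log$ act on each component. For positive $M\in V_h^m$, and $f\in V_h^m$ with components of mean zero, put
\[
\|v\|_M=A_M(v,v)^{1/2},\qquad \|f\|_{M,*}=\sup\{(f,v):v\in V_h^m,\ \|v\|_M\le1\}.
\]
By Lemma \ref{lem:coer}, $\|\cdot\|_M$ is a seminorm that vanishes only on constants.

For $c\in V_h^m$, let $\psi[c]\in V_h$ be the function of mean zero such that
\begin{equation}\label{pois}
A_1(\psi[c],v)=\Big(\sum_{i=1}^m q_ic_i+\rho_0,v\Big)+\int_{\partial\Omega}\sigma v\,ds
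\end{equation}
for all $v\in V_h$ of mean zero. If $c$ has the masses of $c^{\rm in}$, then \eqref{pois} holds for all $v\in V_h$ by \eqref{compat}. The discrete free energy is that of \cite{LW17},
\[
F(c)=\sum_{i=1}^m\int_\Omega c_i\log c_i\,dx+\frac12A_1(\psi[c],\psi[c]).
\]
Its second term is convex and has $L^2$ gradient $q\psi[c]$.

Fix any $\kappa\in(0,1)$. The concentrations are sought in the closed convex cone
\[
\CC=\{w\in V_h:\ w\ge\kappa\bar w_K\ \text{on every }K\}.
\]
A member of $\CC$ is nonnegative, and equivalence of norms on $P^k(K)$ gives
\begin{equation}\label{cone}
\kappa\bar w_K\le w\le C_1\bar w_K\quad\text{on }K,\qquad C_1=C_1(k,d)\ge1 .
\end{equation}
So on each cell it is either strictly positive or identically zero. Let $\KK$ be the compact convex set of $c\in\CC^m$ with the masses of $c^{\rm in}$.

\subsection{Discretization in time}
Let $t_n=n\tau$ and $D_ty^n=(y^{n+1}-y^n)/\tau$.

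\begin{lemma}\label{lem:b}
For each $r\ge1$ there are $J\ge r$ and numbers $b_1,\dots,b_J$, independent of $\tau$, such that $\sum_jb_j=0$, $\sum_j|b_j|<1$ and
\begin{equation}\label{order}
y'(t_{n+1})=D_ty^n+\sum_{j=1}^Jb_jD_ty^{n-j}
\end{equation}
for every polynomial $y$ of degree at most $r$, where $y^n=y(t_n)$.
\end{lemma}
\begin{proof}
We may take $\tau=1$ and $t_{n+1}=0$. The polynomial $z(t)=y(t)-y(t-1)$ ranges over $P^{r-1}$ and determines $y$ up to a constant. So $\ell(z)=y'(0)-z(0)$ is a linear functional on $P^{r-1}$, and $\ell(1)=0$. Condition \eqref{order} says that $\ell(z)=\sum_jb_jz(-j)$, which includes $\sum_jb_j=0$.

Let $\lambda_1,\dots,\lambda_r$ be the Lagrange basis for the nodes $-1,\dots,-r$. For an integer $L\ge1$ we have $z(t)=\sum_lz(-lL)\lambda_l(t/L)$. Thus we can take $J=rL$, $b_{lL}=\ell(\lambda_l(\cdot/L))$ and all other $b_j=0$. Since $\ell(1)=0$, these numbers are $O(1/L)$, and it suffices to take $L$ large.
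\end{proof}

Any coefficients with these properties may be used. One can take $b=0$ for $r=1$, $b_1=-b_3=\frac14$ for $r=2$, and $(b_1,b_4,b_8)=(\frac{37}{126},-\frac7{18},\frac2{21})$ for $r=3$.

\subsection{The DG scheme}
The starting values are a positive $c_h^0\in\KK$ and arbitrary $c_h^{-1},\dots,c_h^{-J}\in V_h^m$ with the same masses. At step $n\ge0$ we compute from known values
\[
g^n=-\sum_{j=1}^Jb_jD_tc_h^{n-j},\qquad \hat c^n=\sum_{j=0}^{r-1}(-1)^j\binom{r}{j+1}c_h^{n-j}.
\]
Here $\hat c^n$ is the extrapolation of order $r$ to $t_{n+1}$. The mobility $M^n\in V_h^m$ is defined on each cell $K$ by
\begin{equation}\label{mob}
M_i^n=\hat c_i^n+\max\Big\{0,\ \kappa\max_{\operatorname{dist}(K,K')\le\sqrt\tau}(\overline{c_{ih}^n})_{K'}-\min_K\hat c_i^n\Big\}.
\end{equation}
It is at least $\kappa$ times every cell average of $c_{ih}^n$ within distance $\sqrt\tau$ of $K$.

The scheme asks for a positive $c_h^{n+1}\in\CC^m$, for $p_h^{n+1}\in V_h^m$ and for $\theta_n\in[0,1]$ such that, with $\psi_h^{n+1}=\psi[c_h^{n+1}]$,
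\begin{subequations}\label{dg}
\begin{align}
&(D_tc_h^n,v)+A_{M^n}(p_h^{n+1},v)=\theta_n(g^n,v)&&\forall v\in V_h^m,\\
&(\log c_h^{n+1}+q\psi_h^{n+1}-p_h^{n+1},\,w-c_h^{n+1})\ge0&&\forall w\in\CC^m,\\
&\theta_n=\min\Big\{1,\ \frac{\|p_h^{n+1}\|_{M^n}}{2\|g^n\|_{M^n,*}}\Big\}&&(\theta_n=1\text{ if }g^n=0).
\end{align}
\end{subequations}
On a cell where the constraint defining $\CC$ is strict, (\ref{dg}b) reduces to the equation $p_{ih}=\Pi(\log c_{ih}+q_i\psi_h)$ of \cite{LW17}. Since $g^n$ is a combination of earlier increments, induction shows that each cell mass changes by a sum of single valued fluxes through the faces.

\section{Properties of the DG method}
\subsection{The need for a modification}
On a uniform one-dimensional mesh, the scheme of \cite{LW17} is $(D_tc^n,v)=-\tilde A_{c^n}(p^n,v)$, where $p^n=\Pi(\log c^n+q\psi[c^n])$ and
\begin{gather*}
\tilde A_c(p,v)=\sum_K\int_Kc\,p_xv_x\,dx+\sum_e\{c\}\big(Fl(p)[v]+\{v_x\}[p]\big),\\
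Fl(p)=\beta_0[p]/h+\{p_x\}+\beta_1h[p_{xx}].
\end{gather*}

\begin{proposition}\label{prop:ce}
Consider this scheme with any $k\ge1$, $\beta_0>0$ and $\beta_1$ in $\tilde A_c$. For every $\tau>0$ there are $\rho_0$ and positive initial data for which $c^1$ has a negative cell average. There are also $\rho_0$ and positive initial data for which $F(c^1)>F(c^0)$ for all small $\tau$.
\end{proposition}
\begin{proof}
Take $m=1$, $q=1$, $\sigma=0$ and the two cells $[0,1]$, $[1,2]$. On the first cell let $c^0=\eps$ and $p=-1-2(\beta_0+1)(x-1)$. On the second let $c^0=1$ and $p=0$. Define $\rho_0\in V_h$ by $(c^0+\rho_0,v)=A_1(p-\log c^0,v)$ for all $v\in V_h$. Then \eqref{compat} holds and $p^0-p$ is constant. At $x=1$ we have $[p]=1$ and $Fl(p)=-1$, so
\[
\int_0^1c^1dx=\eps-\frac{(1+\eps)\tau}2,\qquad \tilde A_{c^0}(p,p)=4\eps(\beta_0+1)^2-\frac{(1+\eps)(\beta_0+2)}2 .
\]
Both are negative for small $\eps$. For fixed $\eps$ and small $\tau$ the function $c^1$ is positive, and convexity gives $F(c^1)\ge F(c^0)-\tau\tilde A_{c^0}(p,p)$.
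\end{proof}

\subsection{Properties of the fully discrete DG method}
We write $F^n=F(c_h^n)$.

\begin{theorem}\label{thm:main}
Let $d,k,r\ge1$. Let the mesh and the time step $\tau>0$ be arbitrary.
\begin{itemize}
\item[1.] For every $n\ge0$ the scheme \eqref{dg} has exactly one solution. In particular, $c_{ih}^{n+1}>0$ at every point of every cell.
\item[2.] The masses are conserved: $\int_\Omega c_{ih}^{n+1}dx=\int_\Omega c_i^{\rm in}dx$ for $i=1,\dots,m$.
\item[3.] The free energy satisfies
\begin{equation}\label{law}
D_tF^n\le-\frac12\sum_{i=1}^mA_{M_i^n}(p_{ih}^{n+1},p_{ih}^{n+1})-\frac1\tau\Big\|\sqrt{c_h^{n+1}}-\sqrt{c_h^n}\Big\|^2\le0 .
\end{equation}
\end{itemize}
\end{theorem}
\begin{proof}
We argue by induction on $n$, omit the subscript $h$, and write $M=M^n$, $g=g^n$. The mobility is positive by \eqref{mob}, and $g$ has components of mean zero. Constant test functions in (\ref{dg}a) give assertion 2.

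\emph{Step 1: existence for fixed $\theta\in[0,1]$.} Let $c$ minimize the continuous, strictly convex function
\begin{equation}\label{J}
\mathcal J(c)=F(c)+\frac1{2\tau}\|c-c^n-\tau\theta g\|_{M,*}^2
\end{equation}
over $\KK$. Suppose that $c_i$ vanishes on a cell $K$. Convexity and the identity $sz\log(sz)=sz\log z+zs\log s$, used on $K$, give
\[
\mathcal J((1-s)c+sc^n)\le\mathcal J(c)+s\big(\mathcal J(c^n)-\mathcal J(c)\big)+s\log s\int_Kc_i^n\,dx .
\]
The right side is less than $\mathcal J(c)$ for small $s>0$. Hence $c$ is positive by \eqref{cone}.

Equation (\ref{dg}a), with $c^{n+1}=c$ and $\theta_n=\theta$, determines $p$ up to one constant per species. Choose the constants so that $(\log c_i+q_i\psi[c]-p_i,c_i)=0$. The derivative of $\mathcal J$ at $c$ along a mass preserving direction $z$ is $(\log c+q\psi[c]-p,z)$. By minimality, $(\log c_i+q_i\psi[c]-p_i,w_i)\ge0$ for every $w_i\in\CC$ with the mass of $c_i$. By scaling, this holds for all $w_i\in\CC$, which gives (\ref{dg}b).

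For later use, note that in (\ref{dg}b) we may multiply $c_i$ by $0$ or $2$ on a single cell to obtain $w$. Therefore (\ref{dg}b) implies
\begin{equation}\label{euler}
\int_K(\log c_i+q_i\psi[c]-p_i)\,c_i\,dx=0\qquad\text{for all }K\text{ and }i .
\end{equation}

\emph{Step 2: dependence on $\theta$.} Let $(c,p)$ and $(c',p')$ solve (\ref{dg}a,b) with parameters $\theta$ and $\theta'$. Testing each inequality (\ref{dg}b) with the other solution, we find
\[
(p-p',c-c')\ge(\log c-\log c',c-c')+A_1(\psi[c]-\psi[c'],\psi[c]-\psi[c'])\ge0 .
\]
Testing the difference of the equations (\ref{dg}a) with $p-p'$ gives
\[
\tau^{-1}(c-c',p-p')+\|p-p'\|_M^2=(\theta-\theta')(g,p-p').
\]
If $\theta=\theta'$, it follows that $c=c'$ and that $p-p'$ is constant. Then $p=p'$ by \eqref{euler}. In general,
\[
\|p-p'\|_M\le|\theta-\theta'|\,\|g\|_{M,*}.
\]
So the right side of (\ref{dg}c), viewed as a function of $\theta$, maps $[0,1]$ into itself with Lipschitz constant $\frac12$. It has exactly one fixed point, which proves assertion 1.

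\emph{Step 3: the energy law.} Let $c\in\KK$ be positive, let $(c,p)$ satisfy (\ref{dg}b), and let $w\in\KK$. Then
\begin{align*}
F(w)-F(c)&=(\log c+q\psi[c],w-c)+\sum_i\int_\Omega\Big(w_i\log\frac{w_i}{c_i}-w_i+c_i\Big)dx\\
&\quad+\tfrac12A_1(\psi[w]-\psi[c],\psi[w]-\psi[c]).
\end{align*}
Since $x\log(x/y)-x+y\ge(\sqrt x-\sqrt y)^2$, we obtain
\begin{equation}\label{sub}
F(w)-F(c)\ge(p,w-c)+\|\sqrt w-\sqrt c\|^2 .
\end{equation}
By (\ref{dg}a) and (\ref{dg}c),
\[
(p^{n+1},D_tc^n)=-\|p^{n+1}\|_M^2+\theta_n(g,p^{n+1})\le-\tfrac12\|p^{n+1}\|_M^2 .
\]
Now \eqref{sub} with $c=c^{n+1}$ and $w=c^n$ gives \eqref{law}.
\end{proof}

\subsection{Convergence to the steady state}
Let $c_h^\infty$ be the unique minimizer of $F$ on $\KK$, and let $F^\infty=F(c_h^\infty)$. Step 1 above, without the quadratic term in \eqref{J}, shows that $c_h^\infty$ is positive and satisfies (\ref{dg}b) with constant chemical potentials. By \eqref{law}, $c_h^n=c_h^\infty$ implies $c_h^{n+1}=c_h^\infty$.

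\begin{theorem}\label{thm:steady}
There is $\lambda>0$, independent of $\tau$, of $r$ and of $c_h^{-1},\dots,c_h^{-J}$, such that
\begin{equation}\label{decay}
\Big\|\sqrt{c_h^n}-\sqrt{c_h^\infty}\Big\|^2\le F^n-F^\infty\le(1+\lambda\tau)^{-n}(F^0-F^\infty),\qquad n\ge0 .
\end{equation}
If $d=1$, then $\lambda$ is also independent of the mesh. It depends only on $\Omega$, $k$, $\kappa$, the charges $q$, the masses and an upper bound for $F^0$.
\end{theorem}
\begin{proof}
The first inequality is \eqref{sub} at $c=c^\infty$. For the second, put $\DD=-D_tF^n$. It suffices to prove $F^{n+1}-F^\infty\le C\DD$. Constants in this proof may depend on the mesh only when $d\ge2$. As $F\ge-m|\Omega|$, we have $F^{n+1}-F^\infty\le C$. We may therefore assume that $\DD$ is below a small constant. Write $c=c^{n+1}$, $p=p^{n+1}$ and $M=M^n$.

\emph{Step 1: a Harnack inequality.} Let $I$ be a union of cells that is connected through faces, and suppose $M_i\ge\delta>0$ on $I$. Lemma \ref{lem:coer} gives
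\begin{equation}\label{osc}
\osc_Iv\le C\delta^{-1/2}A_{M_i}(v,v)^{1/2},\qquad v\in V_h .
\end{equation}
For $d\ge2$ this is equivalence of norms. For $d=1$ it follows from $\osc_Iv\le\int_I|v_x|+\sum_{e\subset\operatorname{int}I}|[v]|$ and $\sum_eh_e\le|\Omega|$. The same inequality with weight $1$ and the bound $F\le F^0$ show that $\psi[c]$ and $\psi[c^\infty]$ are bounded by a constant.

If $\osc_Ip_i\le1$, then \eqref{euler} and \eqref{cone} show that $\log c_i$ differs on $I$ from a fixed value of $p_i$ by at most a constant. Hence
\begin{equation}\label{harnack}
\osc_Ip_i\le1\quad\Longrightarrow\quad\max_Ic_i\le C_2\min_Ic_i ,
\end{equation}
with $C_2\ge1$ independent of $I$ and $\delta$. The same argument applies to $c^\infty$ with $I=\bar\Omega$, so $c^\infty\le C$.

\emph{Step 2: a lower bound for the mobility.} Fix $i$, let $a$ be the mean of $c_i$, and set $\delta=\kappa a/(8C_1C_2)$. We claim that $M_i\ge\delta$ in $\Omega$. If $\sqrt\tau\ge\operatorname{diam}\Omega$, this is immediate from \eqref{mob}.

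Otherwise, by a \emph{window} we mean a subinterval of $\bar\Omega$ of length $\sqrt\tau$ if $d=1$, and a cell if $d\ge2$. Every window $W$ has $\tau\le C|W|$, and it has two properties.
\begin{itemize}
\item[(a)] By \eqref{law}, the square roots of the means of $c_i^n$ and $c_i$ over $W$ differ by at most $(\tau\DD/|W|)^{1/2}\le C\sqrt\DD$.
\item[(b)] If the mean of $c_i^n$ over $W$ is at least $\alpha$, then $M_i\ge\kappa\alpha/C_1$ on every cell that touches $W$. Indeed, by \eqref{cone} some cell overlapping $W$ has average at least $\alpha/C_1$, and \eqref{mob} applies.
\end{itemize}
Choose a window $W_0$ on which $c_i^n$ has mean at least $a/2$. Let $I$ be the largest union of cells, connected through faces, that contains $W_0$ and on which $M_i\ge\delta$. It exists by (b).

For small $\DD$, \eqref{osc} and \eqref{law} give $\osc_Ip_i\le1$, and by (a) the mean of $c_i$ over $W_0$ is at least $a/4$. Thus $c_i\ge a/(4C_2)$ on $I$ by \eqref{harnack}. By (a) again, $c_i^n$ has mean at least $a/(8C_2)$ on every window in $I$. Any cell that shares a face with $I$ touches such a window, so (b) gives $M_i\ge\delta$ on that cell. By maximality, $I=\bar\Omega$.

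\emph{Step 3: conclusion.} By Step 2, \eqref{osc} and \eqref{harnack}, the functions $c$ and $c^\infty$ are bounded by a constant $c^\sharp$. From \eqref{sub} and the equality of masses we get
\begin{equation}\label{PL}
F^{n+1}-F^\infty\le(p-\bar p,c-c^\infty)-\frac{\|c-c^\infty\|^2}{4c^\sharp}\le c^\sharp\|p-\bar p\|^2 .
\end{equation}
The last term is at most $C\DD$ by \eqref{osc} and \eqref{law}.
\end{proof}

\section{Error estimates}
In this section $d\le3$, the domain is convex, and the meshes are shape regular and quasi-uniform with size $h$. The letters $c,\psi,p$ now denote the exact solution on $[0,T)$, where $0<T\le\infty$. We assume that it is smooth on $[0,T)\times\bar\Omega$, that each of its derivatives is bounded, and that $0<c_*\le c_i\le c^*$.

We extend $c$ to $t<0$ by its Taylor polynomial of degree $r$ at $t=0$. This polynomial is determined by the data through \eqref{PNP}, and it conserves mass. The starting values are
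\begin{equation}\label{start}
c_h^{-j}=\Pi c(-j\tau),\qquad j=0,\dots,J .
\end{equation}
For small $h$, $c_h^0$ is a positive member of $\KK$.

\begin{theorem}\label{thm:err}
There are $h_0,\tau_0,C>0$ such that, for all $h\le h_0$, $\tau\le\tau_0$ and $0\le t_n<T$,
\[
\|c_h^n-c(t_n)\|+\|\psi_h^n-\psi(t_n)\|\le C(h^{k+1}+\tau^r).
\]
This includes the case $T=\infty$. In that case \eqref{decay} holds with $\lambda$ independent of $h$ and $\tau$.
\end{theorem}

\subsection{Auxiliary estimates}
We use the broken seminorms
\[
|v|_s=\Big(\sum_K\|\nabla v\|_{L^s(K)}^s+\sum_eh^{1-s}\|[v]\|_{L^s(e)}^s\Big)^{1/s},
\]
with the usual meaning for $s=\infty$. For $u,v,N\in V_h$ we have
\begin{subequations}\label{std}
\begin{align}
&|A_N(u,v)|\le C\|N\|_{L^l}|u|_s|v|_2,\qquad 1/l+1/s=1/2,\\
&\|v-\bar v\|\le C|v|_2,\qquad\|v-\bar v\|_{L^\infty}\le C|v|_4,\qquad|v|_4\le|v|_2^{1/4}|v|_6^{3/4},\\
&|v|_4^4\simeq\sum_Kh^{d-4}\big(\osc\nolimits_{\widetilde K}v\big)^4 .
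\end{align}
\end{subequations}
Here $\widetilde K$ is the union of $K$ and its face neighbors, and $\simeq$ means equivalence with constants independent of $h$. For $l=\infty$, (\ref{std}a) holds for any piecewise continuous $N$.

These are standard consequences of H\"older's inequality and scaling; see \cite{DE12}. For the first two bounds in (\ref{std}b), let $v^\circ$ be a continuous piecewise linear function whose value at each vertex is one of the values of $v$ there. Then
\begin{equation}\label{circ}
\|\nabla v^\circ\|_{L^s}+h^{-1}\|v-v^\circ\|_{L^s}\le C|v|_s,
\end{equation}
and one applies the inequalities of Poincar\'e and Morrey to $v^\circ$.

Set $\tilde c=\Pi c$ and $\tilde\psi=\psi[\tilde c]$. Let $\tilde p(t)\in V_h^m$ have the means of $p(t)$ and satisfy $A_{c(t)}(\tilde p-p,v)=0$ for all $v\in V_h^m$. Integration by parts gives
\begin{equation}\label{ref}
(\partial_t\tilde c,v)+A_{c}(\tilde p,v)=0\qquad\forall v\in V_h^m .
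\end{equation}
The next two lemmas are proved in the appendix.

\begin{lemma}\label{lem:ritz}
For small $h$, and uniformly in $t\in[0,T)$,
\begin{gather*}
\|\partial_t^l(p-\tilde p)\|+\|\partial_t^l(\psi-\tilde\psi)\|\le Ch^{k+1}\quad(l=0,1),\\
|p-\tilde p|_2\le Ch^k\|\nabla p\|_{H^k},\qquad|\tilde p|_\infty\le C\|\nabla p\|_{W^{1,\infty}},\qquad|\tilde\psi|_\infty\le C .
\end{gather*}
\end{lemma}

\begin{lemma}\label{lem:reg}
Let $M\in V_h$ satisfy $R^{-1}\le M\le R$ and $|M|_4\le R$. If $u\in V_h$ and $A_M(u,v)=(f,v)$ for all $v\in V_h$, then $|u|_6\le C(R)\|f\|$.
\end{lemma}

We also need to know that the solution moves slowly whenever its dissipation is small. Put
\[
G(t)=\|\nabla p(t)\|,\qquad\gamma(t)=\|\nabla p(t)\|_{W^{1,\infty}}+\|\partial_tc(t)\|_{L^\infty}.
\]

\begin{lemma}\label{lem:slow}
For $l\ge1$ and $0<\alpha<1$ we have $\|\partial_t^lc(t)\|\le C_{l,\alpha}G(t)^\alpha$. If $T=\infty$, then $\gamma(t)\to0$ as $t\to\infty$.
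\end{lemma}
\begin{proof}
Call a smooth function $u$ with bounded derivatives \emph{small} if $\|u(t)\|\le C_\alpha G(t)^\alpha$ for every $\alpha\in(0,1)$. The interpolation inequality $\|u\|_{H^j}\le C\|u\|^{1-j/N}\|u\|_{H^N}^{j/N}$, with $N$ large, shows that the spatial derivatives of a small function obey the same bounds, also in $L^\infty$. The product of a small function and a function with bounded derivatives is small.

Clearly $\nabla p$ is small. Suppose that $\nabla\partial_t^jp$ is small for all $j<l$. Then $\partial_t^jc=\nabla\cdot\partial_t^{j-1}(c\nabla p)$ is small for $1\le j\le l$. Hence so is $\partial_t^l\log c$, and so is $\nabla\partial_t^l\psi$ by the Poisson equation. Thus $\nabla\partial_t^lp$ is small, and the first assertion follows by induction.

In particular $\gamma\le CG^{1/2}$. If $T=\infty$, then $G^2$ is integrable by (\ref{str}c) and Lipschitz continuous, so $G\to0$.
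\end{proof}

\subsection{Proof of Theorem \ref{thm:err}}
Put $\eps=h^{k+1}+\tau^r$, $\tilde c^n=\tilde c(t_n)$, $\tilde p^n=\tilde p(t_n)$, and
\[
\zeta^n=c_h^n-\tilde c^n,\qquad\eta^n=p_h^n-\tilde p^n .
\]
Each component of $\zeta^n$ has mean zero, and $\zeta^n=0$ for $n\le0$.

\emph{Step 1: the induction.} Choose a smooth function $\Phi$ on $\mathbb R$ with $\Phi'(z)=\log z$ on $[c_*/2,2c^*]$, such that $\Phi''$ lies between two positive constants and $\Phi'''$ is bounded. On $V_h^m$ define
\[
F_\Phi(w)=\sum_i\int_\Omega\Phi(w_i)\,dx+\tfrac12A_1(\psi[w],\psi[w]),\qquad F_\Phi'(w)=\Pi\Phi'(w)+q\psi[w].
\]
The \emph{auxiliary step} is \eqref{dg} with no constraint on $c_h^{n+1}$ and with (\ref{dg}b) replaced by $p_h^{n+1}=F_\Phi'(c_h^{n+1})$. It has a solution by Steps 1 and 2 of the proof of Theorem \ref{thm:main}: one minimizes over all of $V_h^m$ with the masses fixed.

Suppose that its solution satisfies $\|\zeta^{n+1}\|_{L^\infty}\le\mu_0$, with $\mu_0$ and $h$ small. Then it takes values in $[c_*/2,2c^*]$ and belongs to $\CC^m$, because $\kappa<1$. So it solves \eqref{dg}, and by uniqueness it is the numerical solution.

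We prove by induction that the numerical solution is given by auxiliary steps and that
\begin{equation}\label{hyp}
\|\zeta^n\|_{L^\infty}\le\mu_0,\qquad\text{and}\qquad|c_h^n|_4\le R_0\ \text{ if }h^2\le\tau .
\end{equation}
Assume this for $n\le N$, where $t_{N+1}<T$, and let $c_h^{N+1}$ be given by the auxiliary step. We will fix a small number $\mu$, then $\mu_0$ and $R_0$, and finally $h_0,\tau_0\le1$. The constants $C$ do not depend on $h,\tau,N,\mu_0,R_0$. They do not depend on $\mu$ until $\mu$ is fixed at the end of Step 2.

Let $0\le n\le N$. By \eqref{hyp}, on each cell $K$ both $\hat c^n$ and the cell averages in \eqref{mob} are within $C(\mu_0+h+\sqrt\tau)$ of $c(t_{n+1})$. If this number is small, then
\[
M^n=\hat c^n\in[c_*/2,2c^*],\qquad\|\cdot\|_{M^n}\simeq|\cdot|_2 .
\]
By (\ref{std}a) we may also assume that
\begin{equation}\label{compare}
\|f\|_{M^n,*}\le(1+\mu)\|f\|_{M^{n-j},*},\qquad1\le j\le\min\{J,n\}.
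\end{equation}

\emph{Step 2: the error equation.} Set
\[
X_n=\|D_t\zeta^n\|_{M^n,*},\qquad Y_n=\|\eta^{n+1}\|_{M^n},\qquad\gamma_n=\max_{[t_n,t_{n+1}]}\gamma,
\]
with $X_n=0$ for $n<0$. Let $\tilde g^n=-\sum_jb_jD_t\tilde c^{n-j}$. By \eqref{order}, $D_t\tilde c^n-\tilde g^n=\partial_t\tilde c(t_{n+1})+\varrho^n$, where $\varrho^n$ has mean zero and $\|\varrho^n\|\le C\tau^r$. Subtracting \eqref{ref} from (\ref{dg}a), we obtain
\begin{equation}\label{erreq}
(D_t\zeta^n,v)+A_{M^n}(\eta^{n+1},v)=(Z^n,v),
\end{equation}
where $Z^n\in V_h^m$ is defined by
\[
(Z^n,v)=-\theta_n\sum_jb_j(D_t\zeta^{n-j},v)-(1-\theta_n)(\tilde g^n,v)-(\varrho^n,v)-A_{M^n-c(t_{n+1})}(\tilde p^{n+1},v).
\]
The function $M^n-c(t_{n+1})$ is a fixed linear combination of $\zeta^n,\dots,\zeta^{n-r+1}$ plus a term bounded pointwise by $C\eps$. By (\ref{std}a) and Lemma \ref{lem:ritz}, the last term of $(Z^n,v)$ is therefore at most $C(\gamma_n\sum_{j=0}^{r-1}\|\zeta^{n-j}\|+\eps)|v|_2$ in absolute value.

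We turn to the limiter term, and write $G=G(t_{n+1})$. Expand $\tilde g^n$ about $t_{n+1}$. Since $\sum_jb_j=0$, the first time derivative cancels, and Lemma \ref{lem:slow} and Young's inequality give
\begin{equation}\label{gt}
\|\tilde g^n\|\le C\sum_{l=2}^r\tau^{l-1}\|\partial_t^lc(t_{n+1})\|+C\tau^r\le C\tau G^{1-1/r}+C\tau^r\le\mu G+C_\mu\tau^r .
\end{equation}
By Lemma \ref{lem:ritz} and interpolation, $G\le|\tilde p^{n+1}|_2+Ch^kG^{1/(k+1)}$. Hence $G\le2|\tilde p^{n+1}|_2+Ch^{k+1}$.

Now suppose that $\theta_n<1$. Then $\|p_h^{n+1}\|_{M^n}<2\|g^n\|_{M^n,*}$, and so
\[
G\le C\big(Y_n+\|p_h^{n+1}\|_{M^n}+\eps\big)\le C\Big(Y_n+\sum_{j=1}^JX_{n-j}+\|\tilde g^n\|+\eps\Big).
\]
Insert this into \eqref{gt} and absorb $C\mu\|\tilde g^n\|$ on the left. For small $\mu$, and whatever the value of $\theta_n$, we conclude that
\[
(1-\theta_n)\|\tilde g^n\|\le C\mu\Big(Y_n+\sum_{j=1}^JX_{n-j}\Big)+C_\mu\eps .
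\]
Together with \eqref{compare}, these bounds yield
\[
\|Z^n\|_{M^n,*}\le\sum_{j=1}^J\omega_jX_{n-j}+\omega_0Y_n+C\gamma_n\sum_{j=0}^{r-1}\|\zeta^{n-j}\|+C_\mu\eps,
\]
with $\omega_0=C\mu$ and $\omega_j=(1+\mu)|b_j|+C\mu$. Fix $\mu$ so small that $\omega_0\le\frac12$ and $\vartheta:=\sum_{j=0}^J\omega_j<1$. Since $\gamma_n$ is bounded, convexity of the square gives
\begin{equation}\label{Z}
\|Z^n\|_{M^n,*}^2\le\sum_{j=1}^J\omega_jX_{n-j}^2+\tfrac12Y_n^2+C\gamma_n\sum_{j=0}^{r-1}\|\zeta^{n-j}\|^2+C\eps^2 .
\end{equation}

\emph{Step 3: the $L^2$ estimate.} For $t\ge0$ let
\[
S(t)=F_\Phi'(\tilde c)-\tilde p=\Pi(\log\tilde c-\log c)+q(\tilde\psi-\Pi\psi)+\Pi p-\tilde p ,\qquad S^n=S(t_n).
\]
By Lemma \ref{lem:ritz}, $\|S\|+\|\partial_tS\|\le Ch^{k+1}$. Define
\[
B_n(z)=F_\Phi(\tilde c^n+z)-F_\Phi(\tilde c^n)-(F_\Phi'(\tilde c^n),z),\qquad E^n=B_n(\zeta^n)+(S^n,\zeta^n)+C_0\eps^2,
\]
and $E^n=C_0\eps^2$ for $n<0$. We have $B_n(z)\simeq\|z\|^2$, so $E^n\simeq\|\zeta^n\|^2+\eps^2$ for a suitable constant $C_0$.

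The function $B_{n+1}$ is convex, and its gradient at $\zeta^{n+1}$ is $\eta^{n+1}-S^{n+1}$. Its electrostatic part does not depend on $n$, and $\Phi'''$ is bounded, so $|B_{n+1}(z)-B_n(z)|\le C\tau\gamma_n\|z\|^2$. Therefore
\begin{equation}\label{chain}
(\eta^{n+1},D_t\zeta^n)\ge D_tE^n-C\gamma_n\|\zeta^n\|^2-C\eps\|\zeta^n\| .
\end{equation}
Strong convexity gives $\|\zeta^{n+1}\|^2\le C(\eta^{n+1}-S^{n+1},\zeta^{n+1})$. As $\zeta^{n+1}$ has mean zero, (\ref{std}b) implies $\|\zeta^{n+1}\|\le C(Y_n+\eps)$. Thus there is a constant $a>0$ with
\begin{equation}\label{gap}
2aE^{n+1}\le\tfrac14Y_n^2+C\eps^2 .
\end{equation}

Taking the squared dual norm of both sides of \eqref{erreq}, we find
\[
X_n^2+2(\eta^{n+1},D_t\zeta^n)+Y_n^2=\|Z^n\|_{M^n,*}^2 .
\]
We insert \eqref{Z}, \eqref{chain} and \eqref{gap}, and apply Young's inequality to $\eps\|\zeta^n\|$. This gives
\[
2D_tE^n+2aE^{n+1}+X_n^2+\tfrac14Y_n^2\le\sum_{j=1}^J\omega_jX_{n-j}^2+\Big(C\gamma_n+\frac a{2r}\Big)\sum_{j=0}^{r-1}E^{n-j}+C\eps^2 .
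\]
If $T<\infty$, put $T_0=T$. If $T=\infty$, use Lemma \ref{lem:slow} to choose $T_0<\infty$ such that $C\gamma_n\le a/(2r)$ for $t_n\ge T_0$. In both cases the bracket is at most $a/r$, plus a constant when $t_n<T_0$.

Multiply by $\tau e^{at_n/8}$ and sum over $0\le n\le N'$, for any $N'\le N$. For small $\tau$, summation by parts leaves $\frac32a\tau\sum_ne^{at_n/8}E^{n+1}$ on the left. Up to $C\eps^2$, this absorbs the terms with coefficient $a/r$, because $e^{ar\tau/8}\le\frac32$. The terms $X_{n-j}^2$ are absorbed because $\vartheta e^{aJ\tau/8}\le1$. After division by $e^{at_{N'+1}/8}$ we are left with
\[
E^{N'+1}+\tau Y_{N'}^2\le C\eps^2+C\tau\sum_{0\le n\le N',\ t_n<T_0}E^n .
\]
The discrete Gronwall lemma now gives, with $C$ independent of $N$,
\begin{equation}\label{L2}
\|\zeta^{n+1}\|+\sqrt\tau\,Y_n\le C\eps,\qquad0\le n\le N .
\end{equation}

\emph{Step 4: closing the induction.} If $\tau<h^2$, then $\eps\le2h^2$. The inverse inequality gives $\|\zeta^{N+1}\|_{L^\infty}\le Ch^{2-d/2}\le\mu_0$ for small $h$.

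Now let $h^2\le\tau$, so that $\eps\le2\tau$. We omit the index $N+1$. By \eqref{L2}, the function $\theta_Ng^N-D_tc_h^N$ is bounded in $L^2$, and by \eqref{hyp}, $|M^N|_4\le CR_0$. Lemma \ref{lem:reg}, applied to (\ref{dg}a), gives $|p_h|_6\le C(R_0)$. Hence $|\eta|_6\le C(R_0)$ by Lemma \ref{lem:ritz}, while $|\eta|_2\le C\sqrt\tau$ by \eqref{L2}.

The function $\xi=\psi_h-\tilde\psi$ satisfies $A_1(\xi,v)=(\sum_iq_i\zeta_i,v)$, so $|\xi|_6\le C\tau$ by Lemma \ref{lem:reg}. With (\ref{std}b) we obtain
\[
|\eta-q\xi|_4\le C(R_0)\tau^{1/8}.
\]
Put $u=\Pi\Phi'(c_h)=p_h-q\psi_h$. Then
\[
u=\tilde p-q\tilde\psi+(\eta-q\xi),\qquad u-\Pi\Phi'(\tilde c)=(\eta-q\xi)-S .
\]
The first identity and Lemma \ref{lem:ritz} give $|u|_4\le C$ once $C(R_0)\tau^{1/8}\le1$. In the second, the left side and $S$ are $O(\tau)$ in $L^2$, so the mean of $\eta-q\xi$ is $O(\tau)$. Also $\|S\|_{L^\infty}\le Ch^{2-d/2}\le C\tau^{1/4}$. By (\ref{std}b),
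\[
\|u-\Pi\Phi'(\tilde c)\|_{L^\infty}\le C(R_0)\tau^{1/8}.
\]

For $y,z\in P^k(K)$, testing with $y-z$ and using the lower bound on $\Phi''$ shows that
\[
\|y-z\|_{L^\infty(K)}\le C\|\Pi\Phi'(y)-\Pi\Phi'(z)\|_{L^\infty(K)} .
\]
We use this twice with $y=c_{ih}$. The choice $z=\tilde c_i$ gives $\|\zeta\|_{L^\infty}\le C(R_0)\tau^{1/8}\le\mu_0$ for small $\tau$. Next take for $z$ the constant such that $\Phi'(z)$ is a value of $u_i$ on $\widetilde K$. This gives $\osc_{\widetilde K}c_{ih}\le C\osc_{\widetilde K}u_i$, so $|c_h|_4\le C|u|_4\le C$ by (\ref{std}c). The last constant does not depend on $R_0$. We choose $R_0$ larger than it and than the uniform bound for $|\cdot|_4$ of the starting values \eqref{start}. This proves \eqref{hyp} for $n=N+1$.

The error bound now follows from \eqref{L2}, Lemma \ref{lem:ritz} and $\|\psi_h^n-\tilde\psi(t_n)\|\le C\|\zeta^n\|$. Finally, let $T=\infty$. Then $M^n\ge c_*/2$ and $c_h^n\le2c^*$ for all $n$, and $c_h^\infty=\lim_nc_h^n\le2c^*$ by Theorem \ref{thm:steady}. So \eqref{PL}, (\ref{std}b) and \eqref{law} give $F^{n+1}-F^\infty\le-CD_tF^n$ with $C$ independent of $h$ and $\tau$. \qed

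\section{Numerical implementation}
The method can be carried out as follows.
\begin{itemize}
\item[1.] (Initialization) Compute $\Pi c^{\rm in}$. If a cell average vanishes, form a convex combination with the mean, giving the mean a weight of order $h^{k+1}$. Scale towards the cell averages, as in \cite{LW17}, until the result lies in $\KK$. Take the earlier values from \eqref{start}, or set them equal to $c_h^0$ if the data are not smooth.
\item[2.] (Explicit data) Compute $g^n$ and $M^n$. One linear solve per species gives $\|g^n\|_{M^n,*}$.
\item[3.] (Minimization) Minimize \eqref{J} over $\KK$ with $\theta=1$, and obtain $p_h^{n+1}$ from (\ref{dg}a) and \eqref{euler}.
\item[4.] (Limiter) If (\ref{dg}c) holds, the step is complete. Otherwise iterate (\ref{dg}c), repeating the minimization with the new $\theta$. Each iteration at least halves the error in $\theta$.
\end{itemize}

\begin{remark}
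The proofs use only that $\CC$ is a product over the cells of closed convex cones which satisfy \eqref{cone} and contain a fixed neighborhood of the constant $1$. One may therefore require instead that the Bernstein coefficients of $w|_K$ be at least $\kappa\bar w_K$. The constraints are then finitely many linear inequalities.
\end{remark}

\section{Concluding remarks}
We have constructed a DG method for the PNP system, of arbitrary order in space and time, that is uniquely solvable, positive, conservative and free energy dissipating on every mesh and for every time step. It converges to the discrete steady state from all admissible starting values. For smooth positive solutions it has optimal accuracy, uniformly in time.

Some questions remain open. For $d\ge2$, the decay rate is shown to be independent of the mesh only in the setting of Theorem \ref{thm:err}. We have not proved convergence for solutions that are rough or vanish somewhere. The analysis assumes exact integration and a constant time step, and the paper contains no numerical experiments.

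\appendix
\section{Two elliptic estimates}
We use the following result \cite[Theorem 3.2.1.3]{Gr85}. On a bounded convex domain, the weak solution of $-\Delta z=f$, $\partial_\nn z=0$, $\bar z=0$, with $f\in L^2$ of mean zero, satisfies $\|z\|_{H^2}\le C\|f\|$. Expanding the divergence extends this to $-\nabla\cdot(M\nabla z)=f$ for Lipschitz $M$ bounded below by a positive constant.

\begin{proof}[Proof of Lemma \ref{lem:ritz}]
We treat one species. The argument for $\tilde\psi$, which satisfies $A_1(\tilde\psi-\psi,v)=0$, is the same with weight $1$. The form $A_c$ is symmetric and consistent. It is coercive for small $h$, by Lemma \ref{lem:coer} with $M=\Pi c$ and (\ref{std}a). The usual energy and duality arguments \cite{Ar82} give
\[
\|p-\tilde p\|+h|p-\tilde p|_2\le Ch^{j+1}\|\nabla p\|_{H^j},\qquad1\le j\le k .
\]
The same arguments apply to $A_c(\partial_t(p-\tilde p),v)=-A_{\partial_tc}(p-\tilde p,v)$. If $z$ is the dual solution, the only new term that is not a product of two errors is
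\[
A_{\partial_tc}(p-\tilde p,z)=-(p-\tilde p,\nabla\cdot(\partial_tc\,\nabla z)),
\]
and it is bounded by $Ch^{k+1}\|z\|_{H^2}$.

It remains to bound $|\tilde p|_\infty$. Let $R=\|\nabla p\|_{W^{1,\infty}}$ and $\chi=\tilde p-\Pi p$. Then $|\Pi p|_\infty\le CR$ and $\|\chi\|\le Ch^2R$. Fix a cell $K_0$. Let $\omega$ be the piecewise constant function equal to $\exp(-|x_K-x_{K_0}|/\sqrt h)$ on $K$, where $x_K$ is the barycenter. Then $\omega\le1$, $|[\omega]|\le C\sqrt h\,\{\omega\}$ and $\int_\Omega\omega\le Ch^{d/2}$. Put
\[
Q^2=\sum_K\int_K\omega|\nabla\chi|^2+\sum_e\int_eh^{-1}\{\omega\}[\chi]^2 .
\]
Lemma \ref{lem:coer} with $M=\omega\Pi c$ gives $Q^2\le CA_{\omega c}(\chi,\chi)$ for small $h$. We have $[\omega\chi]=\{\omega\}[\chi]+[\omega]\{\chi\}$ and $\{\omega\partial_\nn\chi\}=\{\omega\}\{\partial_\nn\chi\}+\frac14[\omega][\partial_\nn\chi]$. With the discrete trace inequality, these identities yield
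\[
|A_c(\chi,\omega\chi)-A_{\omega c}(\chi,\chi)|\le Ch^{-1/2}\|\chi\|Q+C\sqrt h\,Q^2 .
\]
On each cell $|p-\Pi p|+h|\nabla(p-\Pi p)|\le Ch^2R$. Therefore
\[
A_c(\chi,\omega\chi)=A_c(p-\Pi p,\omega\chi)\le ChR\Big(\int_\Omega\omega\Big)^{1/2}\big(Q+h^{-1/2}\|\chi\|\big).
\]
Combining these bounds, we get $Q\le CR(h^{3/2}+h^{1+d/4})\le CRh^{d/2}$, since $d\le3$. As $\omega=1$ on $K_0$, the inverse inequality bounds $|\nabla\chi|$ on $K_0$, and $h^{-1}|[\chi]|$ on its interior faces, by $CR$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:reg}]
Constants in this proof may depend on $R$. Taking $v=1$ shows that $f$ has mean zero. The function $M^\circ$ of \eqref{circ} is Lipschitz, lies in $[R^{-1},R]$, and satisfies
\[
\|\nabla M^\circ\|_{L^4}+h^{-1}\|M-M^\circ\|_{L^4}\le C .
\]
Let $z$ solve $-\nabla\cdot(M^\circ\nabla z)=f$, $\partial_\nn z=0$, $\bar z=0$. Then $\|\nabla z\|\le C\|f\|$, $z\in H^2$, and $-\Delta z=(f+\nabla M^\circ\cdot\nabla z)/M^\circ$. Hence
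\[
\|z\|_{H^2}\le C\|f\|+C\|\nabla z\|_{L^4}\le C\|f\|+C\|\nabla z\|^{1/4}\|z\|_{H^2}^{3/4},
\]
so that $\|z\|_{H^2}\le C\|f\|$. By the Sobolev embedding, $|\Pi z|_4+|\Pi z|_6\le C\|f\|$. Since $A_{M^\circ}(z,v)=(f,v)$, (\ref{std}a) gives
\[
A_M(u-\Pi z,v)=A_{M^\circ}(z-\Pi z,v)+A_{M^\circ-M}(\Pi z,v)\le Ch\|f\|\,|v|_2\qquad\forall v\in V_h .
\]
By Lemma \ref{lem:coer}, $|u-\Pi z|_2\le Ch\|f\|$. The inverse inequality then gives $|u-\Pi z|_6\le Ch^{1-d/3}\|f\|\le C\|f\|$.
\end{proof}

\end{document}
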